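\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Nonanalytic terms in the free energy of thermal QED to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exact thermal free energy of massless lattice QED has, in every space-time dimension $d\geq3$, a complete asymptotic expansion in powers and logarithms of the coupling $\alpha$. When $d$ is even, the half-integer powers are joined by logarithms, which begin at order $\alpha^{3(d-1)/2}\ln\alpha$ with a coefficient that we obtain in closed form. When $d$ is odd, no fractional power occurs at any order, and each logarithm costs at least a factor $\alpha^{(d-1)/2}$. For $d=3$ we determine all the leading logarithms.
\end{abstract}

\maketitle

A hot plasma screens static electric fields, and an expansion which ignores this effect runs into infrared divergences. Resummation removes them at the price of terms which are not analytic in the coupling \cite{books}. In four-dimensional QED at zero chemical potential the first such term is of order $e^3$, and the free energy is known through order $e^5$ \cite{e5,andersen}. The infrared sector at order $e^6$ has been worked out recently \cite{gorda}. No logarithm of the coupling is met in these calculations, in contrast with the scalar theory and with QCD. This has been ascribed to the absence of photon self-interactions \cite{singh}.

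Less is known in other dimensions. Brandt, Frenkel and Siqueira \cite{bfs} summed the static ring diagrams for general $d$. With $\alpha=e^2/4\pi$, they obtained a term $\alpha^{(d-1)/2}$ for even $d$ and a term $\alpha^{(d-1)/2}\ln\alpha$ for odd $d$. For $d=3$ one also knows the free energy in the limit of many flavors \cite{romatschke} and the effective theory of the Polyakov loop \cite{grignani}. These results concern particular sets of diagrams. They do not say which nonanalytic terms can occur at higher orders, nor whether the resummed series approximates the exact free energy. The rigorous Debye--H\"uckel theorems of Refs.~\cite{coulomb} deal with nonrelativistic Coulomb gases, which have no unscreened magnetic field.

Here we answer both questions for QED in every dimension $d\geq3$, using a lattice as the ultraviolet cutoff. We prove that, as $e\to0$ at fixed temperature and lattice spacing, the exact free energy in infinite volume satisfies
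\begin{equation}\label{main}
\frac{\Omega}{VT}=\sum_{j=0}^{J}\sum_{k\geq0}\omega_{jk}\,e^j\ln^k e+o(e^J)\qquad\text{for every }J .
\end{equation}
Writing $D=d-1$, we show that $\omega_{jk}$ vanishes unless
\begin{subequations}\label{rules}
\begin{align}
d\text{ even}:&\quad j\geq2kD\ \ (j\text{ even}),\qquad j\geq(2k+1)D\ \ (j\text{ odd}),\qquad\text{and }j\geq3D\text{ if }k\geq1;\label{ruleeven}\\
d\text{ odd}:&\quad j\text{ is even and }j\geq kD .\label{ruleodd}
\end{align}
\end{subequations}
The first nonanalytic term turns out to be the ring term of Ref.~\cite{bfs}. We then evaluate the first logarithm for all even $d$ [Eq.~\eqref{evenlog}], which for $d=4$ is of order $e^9\ln e$. We also find the first double logarithm for all odd $d$ [Eq.~\eqref{oddlog}] and all the leading logarithms for $d=3$ [Eq.~\eqref{LL}].

The proof has two parts. We first show that finitely many resummed diagrams give the free energy up to any prescribed power of $e$. The general strategy, an a priori bound on the fields followed by repeated integration by parts, was used for the plane rotator model in Ref.~\cite{bricmont}. We then expand each diagram in the screening mass, adapting the method of Hepp sectors and Mellin transforms \cite{mellin}.

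We use the imaginary time formalism on a periodic lattice of unit spacing. It has $N=1/T$ time slices and spatial sides $L_1,\dots,L_D$, all even and at least $4$, and $V=\prod L_i$. The gauge field consists of link angles $a$ and real plaquette variables $f$, with $f=\operatorname{curl}a$ modulo $2\pi$ and with no net flux of $f$ out of any cube. This is noncompact QED with its flux sectors included \cite{villain}. The massless staggered Dirac operator is
\begin{equation}
(\slashed D\psi)(y)=\frac12\sum_{\mu=0}^{D}\eta_\mu(y)\left[\exp(ia_\mu(y))\,\psi(y+\hat\mu)-\exp(-ia_\mu(y-\hat\mu))\,\psi(y-\hat\mu)\right],
\end{equation}
where $\eta_\mu=(-1)^{y_0+\dots+y_{\mu-1}}$ and $\psi$ is antiperiodic in all directions. It is anti-Hermitian and joins even to odd sites, so that $\det\slashed D\geq0$. For $n\geq1$ staggered fields, which describe $N_f=2^{d-\lfloor d/2\rfloor}n$ flavors, we set
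\begin{equation}\label{Z}
Z=\left(\frac{2\pi}{e^2}\right)^{DNV/2}\int\prod\frac{da}{2\pi}\sum_f\exp\left(-\frac{|f|^2}{2e^2}-W\right),\qquad W=-n\ln\det\slashed D ,
\end{equation}
where $|f|^2$ is the sum of squares over the plaquettes. Then $\Omega/VT=-\lim V^{-1}\ln Z$.

The variable which gets screened is the Polyakov angle $\theta_x=\sum_\tau a_0(\tau,x)$, taken in $(-\pi,\pi]$. For $f=0$ and constant $\theta$, the product over the Matsubara frequencies gives for $W/V$ in infinite volume the lattice form of the familiar one-loop potential \cite{gpy},
\begin{equation}\label{U}
U(\theta)=-n\int\frac{d^Dk}{(2\pi)^D}\ln\left[2^{1-N}(\cosh NE+\cos\theta)\right],\qquad\sinh^2E=\sum_{i=1}^D\sin^2k_i .
\end{equation}
This function is even, increasing on $[0,\pi]$ and analytic at $0$. We denote its derivatives at $0$ by $U_k$ and note that $U_2>0$. The electric mass and the induced quartic coupling are
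\begin{equation}\label{ml}
m^2=e^2NU_2,\qquad\lambda=e^4N^2U_4 .
\end{equation}
For a fine lattice, $N\to\infty$, we rescale the momenta near the $2^D$ zeros of $E$. Dominated convergence then gives
\begin{equation}\label{Ucont}
U_{2k}\simeq(-1)^{k+1}N_f\,2^{\lfloor d/2\rfloor}\,\frac{\Gamma(d/2)}{\pi^{d/2}}\,(1-2^{2k+1-d})\,\zeta(d-2k)\,T^D ,
\end{equation}
where $(1-2^{1-s})\zeta(s)=\ln2$ at $s=1$. Thus $m^2/N_f$ goes over into the static self-energy of Ref.~\cite{bfs}. Moreover, for every $d\geq3$ we have $U_4<0$ once $N$ is large enough.

Let us first examine the dependence of $Z$ on the volume. We cut the lattice into slices $t=1,\dots,L_1$ orthogonal to the first spatial axis. After sign changes of $\psi$, we may take $\eta_1=1$ and let all other phases contain the factor $(-1)^t$. Let $\slashed D_t$ be the Dirac operator within a slice, without this factor. Let $\epsilon=\pm1$ be the parity of a site in the slice, and $u_t$ the diagonal matrix of link phases from $t$ to $t+1$. The substitution $\psi_t=\epsilon^t\varphi_t$ turns $2\slashed D\psi$, up to signs, into $u_t\varphi_{t+1}-u_{t-1}^{-1}\varphi_{t-1}+2\epsilon\slashed D_t\varphi_t$. Passing to a first order recursion for $(\varphi_t,u_{t-1}^{-1}\varphi_{t-1})$, we get the standard reduction formula
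\begin{equation}
\det(2\slashed D)=\Big(\prod_t\det u_t\Big)\det\left(1+u_{L_1}^{-1}M_{L_1}\cdots u_1^{-1}M_1\right),\qquad M_t=\begin{pmatrix}-2\epsilon\slashed D_t&1\\1&0\end{pmatrix},
\end{equation}
whose sign may be checked at $\slashed D_t=0$, $u_t=1$. The last determinant is the trace of the ordered product in the exterior algebra. The matrix $M_t$ is Hermitian, because $\epsilon$ anticommutes with $\slashed D_t$.

The gauge fields $X_t=(a,f)$ within a slice form an Abelian group. The plaquette variables $b$ between two slices are subject only to $(b\bmod2\pi,\operatorname{curl}b)=X_{t+1}^{u_t}-X_t$, where $X^u$ is the gauge transform of $X$. Summing over $b$ thus gives the convolution with a periodized Gaussian, which is a positive operator $\mathsf K$. The integral over $u_t$, with its fermionic factors, averages a unitary representation of the gauge group. It is therefore an orthogonal projection $\mathsf P$, and it commutes with $\mathsf K$. The Gaussian weight within the slice and the action of $M_t$ on $n$ copies of the exterior algebra make up a Hermitian operator $\mathsf B$. Absorbing constants in $\mathsf B$, we have
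\begin{equation}\label{transfer}
Z=\operatorname{Tr}\mathsf T^{L_1},\qquad\mathsf T=(\mathsf{KP})^{1/2}\,\mathsf B\,(\mathsf{KP})^{1/2}=\mathsf T^\dagger ,
\end{equation}
and likewise along the other spatial axes.

We need two consequences of \eqref{transfer}. First, as a function of each even $L_i$, $\ln Z$ is convex and $V^{-1}\ln Z$ is nonincreasing. Hence the infinite volume limit exists. Furthermore, if $V^{-1}\ln Z$ is within $\varepsilon$ of some number for $L_i=L$ and $L_i=2L$, it stays within $3\varepsilon$ of that number for all $L_i\geq2L$. Applying this to one axis after another, we see that it suffices to treat lattices whose sides are $L$ or $2L$, at the cost of a factor $3^D$ in the error.

Second, the measure in \eqref{Z} is reflection positive across planes lying between slices. Indeed, an observable times its mirror image gives a trace of the form $\operatorname{Tr}(\mathsf A\,\mathsf{KP}\,\mathsf A^\dagger\,\mathsf{KP})\geq0$. We may therefore use the chessboard estimate \cite{fils}. Suppose that space is tiled by cubes of side $B$, with an even number along each axis and each extended over all times. If $\mathcal E$ is an event in one cube, then
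\begin{equation}\label{chess}
\operatorname{Prob}(\mathcal E)\leq\left[\operatorname{Prob}(\text{the reflected copies of $\mathcal E$ occur in all cubes})\right]^{B^D/V}.
\end{equation}

We now fix an integer $r\geq4$ and let $L$ be the power of $2$ with $e^{-r}\leq L<2e^{-r}$. Throughout, $e$ denotes the charge, which is taken to be small, and $c,c'$ are positive constants independent of $e$. The small field region $\mathcal G$ is defined by
\begin{equation}\label{G}
|\theta_x|\leq\delta\equiv e^{1/20}\quad\text{at all sites},\qquad|f|\leq e^{1/2}\quad\text{on every plaquette}.
\end{equation}
In order to expand $W$, we introduce $Q=1+\slashed D^2/d^2$, which obeys $0\leq Q\leq1$. Then
\begin{equation}\label{W}
W=\sum_x\Big[-nN\ln d+\frac n2\sum_{j\geq1}\frac{w_j(x)}j\Big],\qquad w_j(x)=\sum_\tau Q^j(\tau,x;\tau,x)\geq0 .
\end{equation}
Splitting $\slashed D$ by directions, we have $-\slashed D^2=-\sum_\mu\slashed D_\mu^2-\sum_{\mu<\nu}\{\slashed D_\mu,\slashed D_\nu\}$. Each anticommutator is bounded by the largest plaquette variable, each $-\slashed D_\mu^2$ is nonnegative, and $-\slashed D_0^2\geq\sin^2[(\pi-\delta)/N]$ on $\mathcal G$. Consequently $Q\leq q_0$ on $\mathcal G$, for a constant $q_0<1$.

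The quantity $w_j(x)$ involves only links within a spatial distance $j$ of $x$. In this region we choose a gauge where $a_0(\tau,x)=\theta_x/N$ and where, at each time, the links of an axial tree rooted at $x$ vanish. Every link $a_\mu$ is then $\delta_{\mu0}\theta_x/N$ plus a signed sum of at most $cj$ plaquette variables. This defines $w_j(x)$ as an entire function of the variables $\xi=(\theta,f)$, regarded as independent. It is even, since it is real for real $\xi$ and since $\xi\to-\xi$ takes $Q$ into its complex conjugate.

For complex $|\xi_i|\leq c'/j$ all the links are small, so that $|w_j|\leq cq_0^j$, after a slight increase of $q_0$. By Cauchy's inequalities, the Taylor coefficients of degree $k$ are bounded by $c\,q_0^j(j/c')^k$. On $\mathcal G$ we apply Taylor's theorem to the terms with $j\leq\delta^{-1/2}$. The remaining terms, as well as their Taylor polynomials, add up to less than any power of $e$. In this way we find, uniformly on $\mathcal G$,
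\begin{equation}\label{Y}
W=VU(0)+\frac12U_2\sum_x\theta_x^2+Y(\xi)+O(V\delta^r).
\end{equation}
Here $Y$ is an even polynomial of degree at most $r$, invariant under spatial translations, with $Y(0)=0$. Its kernels are periodizations of exponentially decaying kernels which do not depend on $e$. The terms of $Y$ which contain no $f$ are exactly $\sum_x\sum_{4\leq k\leq r}U_k\theta_x^k/k!$.

It follows that on $\mathcal G$ the second variation of $Y$ in a direction $(\dot\theta,\dot f)$ obeys, in terms of Euclidean norms,
\begin{equation}\label{hess}
|Y''|\leq c\left(\delta^2|\dot\theta|^2+|\dot\theta||\dot f|+|\dot f|^2\right)\leq\frac12\left(U_2|\dot\theta|^2+e^{-2}|\dot f|^2\right).
\end{equation}
With $S_0=|f|^2/2e^2+U_2|\theta|^2/2$, the action $S_0+tY$ is therefore even and convex on the box \eqref{G} for $0\leq t\leq1$.

Consider the part $Z_{\mathcal G}$ of \eqref{Z} which comes from $\mathcal G$. There, the difference of neighboring angles $\theta$ equals the flux between the two time lines, since the two agree modulo $2\pi$ and both are small. Hence $\xi$ is distributed with a constant Lebesgue density on the linear space $\mathcal L=\{(\sum_\tau a_0,\operatorname{curl}a):a\text{ real}\}$ and on at most $L^c$ of its translates by constant quantized magnetic fields $h$. By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave \cite{bl}. The integral of $1_{\mathcal G}\exp(-S_0-Y)$ over $\mathcal L+h$ is thus even and log-concave in $h$, and so it is largest at $h=0$. Keeping only $h=0$ changes $\ln Z_{\mathcal G}$ by $O(\ln L)$.

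Without fermions, \eqref{Z} is a Gaussian integral $Z_\gamma$ with $-V^{-1}\ln Z_\gamma=\omega_\gamma+O(L^{-1}\ln L)$. The constant $\omega_\gamma$ is the contribution of $d-2$ free massless lattice bosons. Dividing by $Z_\gamma$, we obtain
\begin{equation}\label{ZG}
-\frac{\ln Z_{\mathcal G}}V=\omega_\gamma+U(0)+\omega_{ring}-\frac1V\ln\mathbb E\left[1_{\mathcal G}\exp(-Y)\right]+O(\delta^r),\qquad
\omega_{ring}=\frac12\int\frac{d^Dk}{(2\pi)^D}\ln\left(1+\frac{m^2}{\hat k^2}\right),
\end{equation}
where $\hat k^2=\sum_i4\sin^2(k_i/2)$ and $\mathbb E$ is the Gaussian average on $\mathcal L$ with action $S_0$.

The covariance $C$ of this Gaussian is easily found. The static part of $f_{0i}$ is $-\nabla_i\theta/N$. The rest of $f$ is independent of $\theta$, and its covariance is $e^2$ times an orthogonal projection. At each Matsubara frequency the propagators thus have the form
\begin{equation}\label{prop}
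C_{\theta\theta}=\frac{e^2N}{\hat k^2+m^2},\qquad C_{\theta f}=\frac{e^2P_1(k)}{\hat k^2+m^2},\qquad C_{ff}=\frac{e^2P_2(k)}{\hat k^2+m^2}+\frac{e^2P_2'(k)}{\hat k^2}.
\end{equation}
The $P$'s are smooth, independent of $e$, and vanish at $k=0$ to the order shown by their index. The nonstatic modes give smooth functions, which we have included in the last term. The first and second gradients of the lattice heat kernel at time $t$ have $\ell^1$ norms bounded by $c(1+t)^{-1/2}$ and $c(1+t)^{-1}\exp(-c't/L^2)$. Integrating over $t$, we get in position space $|C_{ij}|\leq ce^2|\ln e|$, together with the row and column sums
\begin{equation}\label{rows}
\sum|C_{\theta\theta}|\leq c,\qquad\sum|C_{\theta f}|\leq ce,\qquad\sum|C_{ff}|\leq ce^2|\ln e| .
\end{equation}
In particular $\mathbb E[1_{\mathcal G}]\geq1/2$. Since $|Y|\leq cV\delta^4$ on $\mathcal G$, Eq.~\eqref{ZG} implies
\begin{equation}\label{lower}
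Z\geq Z_\gamma\exp\left\{-V\left[U(0)+c\delta^4\right]\right\}.
\end{equation}

We can now show that the fields outside $\mathcal G$ are negligible. Suppose first that a given plaquette violates \eqref{G}, and use \eqref{chess} with $B=2$. When this happens in all cubes, $|f|^2\geq2^{-D}Ve$. We bound one half of the photon action by means of this inequality and integrate with the other half. Using also $\det\slashed D\leq d^{NV}$ and \eqref{lower}, we find a probability of at most $c\exp(-1/4e)$.

Next, let $B$ be a power of $2$ of order $e^{-1/4}$. Suppose that all plaquettes in a cube obey \eqref{G}, but that $|\theta_x|>\delta$ at one of its sites. In the axial gauge, the links in the cube differ from the constant field $a_0=\theta_x/N$ by at most $cBe^{1/2}$. Since $w_j\geq0$, we get a lower bound on \eqref{W} by keeping only $j\leq j_0\sim e^{-1/8}$. At sites farther than $j_0$ from the boundary of the cube, passing to the constant field changes $w_j$ by at most $cjBe^{1/2}$. In the constant field $w_j\leq c/j$, so that restoring the terms $j>j_0$ costs $c/j_0$. The other sites form a fraction $cj_0/B$ of the cube, and their contributions are bounded below. Hence, when the event occurs in all cubes,
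\begin{equation}
\frac WV\geq U(\delta)-c\left(j_0Be^{1/2}+\frac1{j_0}+\frac{j_0}B\right)\geq U(\delta)-ce^{1/8}\geq U(0)+c'\delta^2 .
\end{equation}
By \eqref{chess} and \eqref{lower}, its probability in one cube is at most $\exp(-c'\delta^2B^D)\leq\exp(-c'e^{-2/5})$. As $V$ is only a power of $1/e$, we may sum these bounds over all positions. Therefore $Z_{\mathcal G}/Z$ tends to $1$ faster than any power of $e$.

It remains to evaluate the average in \eqref{ZG}. Let $\langle\cdot\rangle_t$ be the normalized Gaussian average with the extra weight $1_{\mathcal G}\exp(-tY)$, so that
\begin{equation}\label{interp}
-\ln\mathbb E\left[1_{\mathcal G}\exp(-Y)\right]=-\ln\mathbb E[1_{\mathcal G}]+\int_0^1dt\,\langle Y\rangle_t .
\end{equation}
The Brascamp--Lieb inequality \cite{bl} states that if an action on a convex set has Hessian at least $C^{-1}/2$, then its covariance is at most $2C$. By \eqref{hess}, this applies here, also in the presence of a linear source. Since $\langle\xi_i\rangle_t=0$, it gives $\langle\exp(s\xi_i)\rangle_t\leq\exp(s^2C_{ii})$. The probability that some $\xi_i$ exceeds half of its bound \eqref{G} is then smaller than any power of $e$, and so is $\ln\mathbb E[1_{\mathcal G}]$.

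For a polynomial $F(\xi)$, let $\|F\|$ be the sum of the maxima of the absolute values of its monomials on the box \eqref{G}. In each nonconstant monomial we single out one factor, $F=\xi_iF'$, and we define a linear map by
\begin{equation}
\mathcal AF=\sum_jC_{ij}\left(\partial_jF'-tF'\partial_jY\right),\qquad\mathcal A1=0 .
\end{equation}
We insert in the average a product of smooth cutoffs, equal to $1$ on the half-size box and vanishing outside $\mathcal G$, and integrate by parts. This gives
\begin{equation}\label{SD}
\langle F\rangle_t=F(0)+\langle\mathcal AF\rangle_t ,
\end{equation}
up to terms supported outside the half-size box, which are smaller than $\|F\|$ times any power of $e$. We have $\|\partial Y/\partial\theta\|\leq c\delta^3$ and $\|\partial Y/\partial f\|\leq c\delta$. By \eqref{rows}, the second term in $\mathcal A$ multiplies the norm by at most $c(\delta^2+e)$ if $\xi_i$ is an angle, and by at most $ce^{1/2}$ if it is a plaquette variable. The first term multiplies it by at most $ce|\ln e|$, for bounded degree. Thus $\|\mathcal AF\|\leq c\delta^2\|F\|$, and iteration yields
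\begin{equation}\label{iter}
\langle Y\rangle_t=\sum_{I<r}(\mathcal A^IY)(0)+O(V\delta^{2r}).
\end{equation}

The formal perturbation series obeys \eqref{SD} exactly, and each application of $\mathcal A$ supplies one propagator. It follows that $(\mathcal A^IY)(0)$ is the sum of the connected diagrams for $\langle Y\rangle_t$ which have $I$ lines. In these diagrams the momentum sums may be replaced by integrals with an error $O(1/eL)$ per site, since the propagators \eqref{prop} are bounded and their gradients are $O(1/e+1/|k|)$. Combining \eqref{ZG}, \eqref{interp} and \eqref{iter} with the remarks following \eqref{transfer}, we arrive at
\begin{equation}\label{diagrams}
\frac\Omega{VT}=\omega_\gamma+U(0)+\omega_{ring}+\left(\text{connected vacuum diagrams with fewer than $r$ lines}\right)+O(e^{r/20}).
\end{equation}
The vertices are those of $Y$ and the propagators are \eqref{prop}. Since $r$ is arbitrary, it is enough to establish \eqref{main} and \eqref{rules} for $\omega_{ring}$ and for each diagram separately.

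A diagram with $I$ lines and $\ell$ loops equals $e^{2I}$ times a finite sum of integrals
\begin{equation}
\mathcal I(m)=\int d^{D\ell}k\;\phi(k)\prod_{i=1}^Ig_i(q_i,m).
\end{equation}
Here $\phi$ is smooth, $q_i$ is the momentum of line $i$, and $e^2g_i$ is one of the fractions in \eqref{prop}. We assign to $g_i$ the degree of singularity $\sigma_i=2,1,0$ for $\theta\theta$, $\theta f$ and $ff$ lines respectively. All vertices are even. The diagram therefore cannot be disconnected by cutting one line, and no $q_i$ vanishes identically.

Let $\|q_i\|$ stand for $(q_i^2+m^2)^{1/2}$ on massive lines and for $|q_i|$ on massless ones. Take a smooth $\chi$ supported in $[1/2,1]$ with $\int\chi(\rho)\,d\rho/\rho=1$, and fix $\rho_0<1/I$. Then
\begin{equation}\label{split}
g_i=\left(\text{a smooth function of $q_i$ and $m^2$}\right)+\int_0^{\rho_0}\frac{d\rho_i}{\rho_i}\,\rho_i^{-\sigma_i}\,h_i\!\left(\frac{q_i}{\rho_i},\frac m{\rho_i},\rho_i\right),
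\end{equation}
where $h_i=\rho_i^{\sigma_i}\chi(\|q_i\|/\rho_i)\,g_i$. The function $h_i$ is smooth in its three arguments and extends smoothly to $\rho_i\leq0$. It is even in the second argument, and it acquires a factor $(-1)^{\sigma_i}$ when the first and third change sign. On massive lines it vanishes unless $m\leq\rho_i$, and on massless lines it does not depend on $m$.

We choose one of the two terms in \eqref{split} for each line, and we order the resulting scales $\rho_i$ together with $m$. Call them $\kappa_1>\kappa_2>\cdots$, and put $\kappa_a=\rho_0t_1\cdots t_a$. Let $S_a$ be the set of lines with $\rho_i\leq\kappa_a$, and let $s_a$ be its rank, that is, the number of independent momenta it carries. We select the loop momenta by going from the softest line upwards and keeping each line whose momentum is independent of the previous ones. We then rescale each selected momentum by its own $\rho_i$, if it has one. Every other line with a scale carries a signed sum of softer selected momenta. Hence all the arguments on which the $h_i$ depend become polynomials in the $t_a$ and in the rescaled momenta.

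Now take the Mellin transform $\int_0^\infty dm\,m^{-z-1}\chi_0(m)\mathcal I(m)$, where $\chi_0$ is smooth, even, equal to $1$ near $0$ and supported in $|m|<\rho_0$. The contribution of the above sector is a constant multiple of
\begin{equation}\label{sector}
\rho_0^{-z}\int_0^1\prod_a\frac{dt_a}{t_a}\,t_a^{\,b_a-\epsilon_az}\,F(t),\qquad b_a=Ds_a-\sum_{i\in S_a}\sigma_i ,
\end{equation}
with $F$ smooth for $|t_a|\leq1$. Here $\epsilon_a=1$ if $\kappa_a\geq m$, and $\epsilon_a=0$ otherwise. In the latter case $S_a$ contains only massless lines, so that $b_a=Ds_a>0$ and the integral converges. In the former case, Taylor expansion in $t_a$ produces simple poles at integers $z\geq b_a$.

Two facts restrict these poles. First, let us reverse the sign of $t_a$ and of the rescaled momenta in $S_a$. The original momenta and $m^2$ do not change, so $F$ has parity $\prod_{i\in S_a}(-1)^{\sigma_i}$ in $t_a$. The poles due to $t_a$ therefore obey $z\equiv Ds_a\pmod2$. Second, suppose that $\epsilon_a=1$ and $s_a=s_{a-1}$. The momentum of the line with scale $\kappa_{a-1}$ is then a combination of those in $S_a$, so that $\kappa_{a-1}/2\leq\|q_i\|\leq c\kappa_a$. Thus $F$ vanishes near $t_a=0$, and this variable gives no pole. The variables which do give poles consequently have distinct ranks.

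The operation $m\,\partial/\partial m$ preserves all the properties of the $h_i$ that we have used. Hence the Mellin transform, multiplied by any power of $z$, stays bounded in vertical strips away from the poles. We may then invert it and shift the contour to the right. This gives an asymptotic expansion in which a pole of order $k+1$ contributes $m^z$ times a polynomial of degree $k$ in $\ln m$. Since $m$ is proportional to $e$, this is a term of order $j=2I+z$. We conclude that $e^j\ln^ke$ can occur only if, in some sector, there are $k+1$ sets $S$ with distinct ranks $s$, each of which satisfies
\begin{equation}\label{count}
j\equiv Ds\pmod2,\qquad j\geq Ds+\sum_{i\in S}(2-\sigma_i)+2(I-|S|)\geq Ds .
\end{equation}

When $D$ is even, $j$ is even and the largest rank is at least $k$. When $D$ is odd, all the ranks have the parity of $j$, so that the largest is at least $2k$ for even $j$ and $2k+1$ for odd $j$. The ring term obeys the same rules with $s\leq1$, because $d\omega_{ring}/dm^2=G_m(0)/2$ is a one-loop integral. Here $G_m(x)$ is the Fourier transform of $1/(\hat k^2+m^2)$. This proves \eqref{main} and \eqref{rules}, except for the last condition in \eqref{ruleeven}.

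We also learn from \eqref{count} that $j=Ds$ is possible only if $S$ contains all the lines, so that $s=\ell$, and all of them are of type $\theta\theta$. We call diagrams with only such lines electrostatic. Their vertices are the constants $U_4,U_6,\dots$, and they have at least two loops. The first nonanalytic term, which has $j=D$, therefore comes from $\omega_{ring}$ alone. It is fixed by the large time behavior $(4\pi t)^{-D/2}$ of the heat kernel in $G_m(0)$, which gives
\begin{equation}\label{ring}
\omega_{D,0}\,e^D=-\frac{\Gamma(-D/2)}{2(4\pi)^{D/2}}\,m^D\quad(d\text{ even}),\qquad
\omega_{D,1}\,e^D=\frac{(-1)^{D/2}}{(4\pi)^{D/2}\,\Gamma(D/2+1)}\,m^D\quad(d\text{ odd}).
\end{equation}
These are the coefficients found in Ref.~\cite{bfs}, which are thus properties of the exact free energy. To go further, we treat the two parities of $d$ in turn.

Let $d$ be even. We first exclude logarithms with $j<3D$. Given a small $\varepsilon>0$, we write $\mathcal I=\mathcal I'+\mathcal I''$, according to whether the set $S$ of lines with $\rho_i<\varepsilon$ has rank at most $2$ or at least $3$. In each term of $\mathcal I'$, the lines outside $S$ give a smooth function. Contracting them leaves a connected diagram with even vertices and at most two loops. Apart from two-point vertices, this can only be a point, a circle or a figure eight. The lines of $S$ thus carry the momenta $\pm k_1$ or $\pm k_2$, and their product is a function of $k_1$ times a function of $k_2$.

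Each of these factors, tested against a smooth function, is a one-loop integral. Its ranks $0$ and $1$ give poles of opposite parity, so that it has an expansion in pure powers of $m$. By \eqref{sector}, the coefficients and remainders are bounded by finitely many derivatives of the test function. We may therefore expand in the two loops successively, and the Mellin transform of $\mathcal I'$ has only simple poles.

On the other hand, the transform of $\mathcal I''$ is given by \eqref{sector} with the restriction $\kappa_a<\varepsilon$, where $a$ is the last index with $s_a\geq3$. This restriction involves only variables of rank at least $3$, whose integrals converge absolutely for $\operatorname{Re}z<3D-2I$. By dominated convergence, the transform of $\mathcal I''$ tends to zero with $\varepsilon$, uniformly on small circles around the poles in this half-plane. Since $\mathcal I$ does not depend on $\varepsilon$, its transform has no multiple poles there. This completes the proof of \eqref{ruleeven}.

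By \eqref{count}, the term $e^{3D}\ln e$ can come only from electrostatic diagrams with three loops. There are three of them. Two are products of one-loop integrals and contain no logarithm. The third is the basketball diagram, which contributes to $\Omega/VT$ the amount
\begin{equation}\label{ball}
-\frac{\lambda^2}{48}\sum_xG_m(x)^4 .
\end{equation}
Its double pole at $z=3D-8$ involves $F$ only at $t_1=0$, where the lattice propagator reduces to $1/(q^2+m^2)$. We may thus compute the logarithm in the continuum, with a convenient ultraviolet cutoff. Setting $d=2p+4$ and $\nu=p+1/2$, the continuum propagator is
\begin{equation}
G(x)=\frac{u_p(m|x|)}{2(2\pi)^{p+1}|x|^{D-2}},\qquad u_p(y)=\sqrt{2/\pi}\;y^\nu K_\nu(y),
\end{equation}
where $u_p$ is $\exp(-y)$ times a polynomial. We convolve $G$ with a smooth radial function of unit integral, supported in $|x|<1$. For $|x|<1$ the result is analytic in $m$. For $|x|>1$, by the mean value property, it is $G(x)$ times an analytic factor $1+O(m^2)$. The logarithm then comes from the lower limit of $m^{3D-8}\int_m^\infty dy\,y^{1-6\nu}u_p^4$. Including the area $2(2\pi)^{p+1}/(2p+1)!!$ of the unit sphere, we find that the sum in \eqref{ball} contains the term
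\begin{equation}\label{logcoef}
-\frac{R_p\,m^{6p+1}\ln m}{8(2\pi)^{3p+3}(2p+1)!!},\qquad R_p=\operatorname*{Res}_{y=0}\,y^{1-6\nu}u_p^4 .
\end{equation}

The residue can be found by a recursion in the dimension. Let $[b,j]$ be the residue at $y=0$ of $y^{b-6\nu}u_p^{4-j}u_{p+1}^j$, so that $R_p=[1,0]$ and $R_{p+1}=[-5,4]$. We have $yu_p'=2\nu u_p-u_{p+1}$ and $u_{p+1}'=-yu_p$. Since a derivative has no residue,
\begin{equation}
\big(b+1+2\nu(1-j)\big)\,[b,j]=(4-j)\,[b,j+1]+j\,[b+2,j-1].
\end{equation}
Taking in turn $(b,j)=(1,0)$, $(-1,1)$, $(-1,2)$, $(-3,4)$, $(-3,3)$ and $(-5,4)$, we get
\begin{gather}
[1,1]=\frac{1+\nu}2R_p,\qquad[-1,2]=-\frac{R_p}3,\qquad[-1,3]=-\frac{3+\nu}6R_p,\qquad[-3,4]=\frac{(3+\nu)R_p}{3(1+3\nu)},\nonumber\\
{}[-3,3]=\frac{4\nu R_p}{3(1+2\nu)(1+3\nu)},\qquad R_{p+1}=-\frac{8\nu R_p}{3(1+2\nu)(1+3\nu)(2+3\nu)} .
\end{gather}
From $R_0=-4$ it follows that $R_p=-4(-8)^p[(2p-1)!!]^2/[p!\,(6p+1)!!]$, with $(-1)!!=1$. As a check, $R_1=32/105$ is the coefficient of $y^7$ in $(1+y)^4\exp(-4y)$. Substituting in \eqref{ball} and \eqref{logcoef}, we obtain the first logarithmic term in $d=2p+4$ dimensions:
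\begin{equation}\label{evenlog}
\Omega_{\ln}=VT\,\frac{(-1)^{p+1}(2p-1)!!}{768\,\pi^{3p+3}\,(2p+1)\,p!\,(6p+1)!!}\;\lambda^2m^{6p+1}\ln e .
\end{equation}
It is of order $\alpha^{3(d-1)/2}\ln\alpha$. It is nonzero whenever $U_4\neq0$, and hence on all sufficiently fine lattices.

For $d=4$ the numerical factor is $-1/768\pi^3$. This agrees with the three-loop vacuum energy of the three-dimensional scalar theory, which is the source of the $g^5\ln g$ term in the hot $\phi^4$ model \cite{singh,braaten}. In QED the quartic vertex is induced by the electron loop. The limiting values given by \eqref{Ucont} are $m^2=N_fe^2T^2/3$ and $\lambda=-2N_fe^4T/\pi^2$, for which \eqref{evenlog} becomes
\begin{equation}\label{d4}
\Omega^{d=4}_{\ln}=-VT^4\,\frac{N_f^{5/2}}{192\sqrt3\,\pi^7}\;e^9\ln e .
\end{equation}
Thus the absence of logarithms in four-dimensional QED persists through order $e^8$ and fails at the next order.

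Let now $d$ be odd. According to \eqref{count}, the term $e^{kD}\ln^ke$ with $k\geq2$ comes only from the electrostatic diagrams with $k$ loops. For $k=2$ there is just the figure eight, whose value is $\lambda G_m(0)^2/8$. The first logarithm in $G_m(0)$ follows by differentiating \eqref{ring}, and we find for the first double logarithm
\begin{equation}\label{oddlog}
\Omega_{\ln^2}=VT\,\frac{\lambda\,m^{2d-6}}{2(4\pi)^{d-1}\,\Gamma\!\left(\frac{d-1}2\right)^2}\,\ln^2e ,
\end{equation}
which is of order $\alpha^{d-1}\ln^2\alpha$.

For $d=3$ we can do this for every $k$. In two spatial dimensions $0\leq G_m(x)\leq c\,[1+|\ln(m|x|+m)|]\exp(-c'm|x|)$. Any power of the logarithm is locally integrable. By H\"older's inequality, the position sums of a connected diagram with $n_v$ vertices, in which no line joins a vertex to itself, are therefore $O(m^{2-2n_v})$. It follows that an electrostatic diagram with $k$ loops, of which $k'$ are such self-contractions, is $O(e^{2k}|\ln e|^{k'})$. Only the diagram with a single vertex has $k'=k$. Its value is $U_{2k}[e^2NG_m(0)]^k/(2^kk!)$, where $G_m(0)=-(\ln e)/2\pi+O(1)$. The ring term supplies the case $k=1$, so that, term by term,
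\begin{equation}\label{LL}
\sum_{k\geq1}\omega_{2k,k}\,e^{2k}\ln^ke=\sum_{k\geq1}\frac{U_{2k}}{k!}\left(\frac v2\right)^k,\qquad v=\frac{e^2}{2\pi T}\ln\frac1e .
\end{equation}
This is the small $v$ expansion of the average of $U(\theta)-U(0)$ over a Gaussian angle of variance $v$. Since $U$ is not a polynomial, arbitrarily high powers of $\ln e$ do occur. With the limiting values \eqref{Ucont}, none of the coefficients vanishes, and the leading logarithms of $\Omega$ form the asymptotic series of
\begin{equation}\label{d3}
\Omega^{d=3}_{LL}=\frac{N_fVT^3}\pi\sum_{j\geq1}\frac{(-1)^{j+1}}{j^3}\left[1-\exp\left(-\frac{j^2v}2\right)\right].
\end{equation}

Our remainder estimates hold at each fixed $N$, and we have not shown them to be uniform in $N$. Equations \eqref{d4} and \eqref{d3} therefore describe the limits of the expansion coefficients on a fine lattice, and make no claim about the existence of a continuum theory.

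The rules \eqref{rules} have a simple interpretation. Each loop whose momentum is of the order of the electric mass brings a factor $m^{d-1}$, up to integer powers of $m^2$. A logarithm requires that regions with different numbers of such loops contribute to the same power of $m$. For odd $d$ these numbers may differ by one, so that a logarithm is present already in the ring sum. For even $d$ they must differ by at least two. Since charge conjugation forbids cubic vertices, this first produces a logarithm at three loops.

\end{document}
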